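# Stabilities and Sizes of H₃⁺(H₂)ₙ Clusters (all n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds on the dissociation energies of H₃⁺(H₂)ₙ clusters are derived for every $n$ from the full Coulomb Hamiltonian, without a basis set or a model potential. With $N=2n+3$ protons, every fragmentation costs at least $cN^{-17}$ a.u. This holds in the Born–Oppenheimer approximation, and also for quantum protons of mass $M\ge CN^{12}$, where $c$ and $C$ are absolute constants. The Born–Oppenheimer surface has a global minimum, whose diameter is at most of order $N^5$. The proof combines an electrostatic contraction of the fragments with the polarization of the neutral fragment by the ion. It also gives polynomial bounds for all neutral molecules and singly charged cations.

## I. Introduction

The ions H₃⁺ and H₅⁺ [1] are the first members of a long series of hydrogen cluster cations, whose stabilities were measured by Hiraoka [2]. Diekmann, Borrmann and Hilf [3] calculated H₃⁺(H₂)ₙ up to $n=11$ and explained the binding by polarization. They named three limits of such calculations: the growing number of isomers, the size of the basis, and the neglected kinetic energy of the nuclei. Later work reached larger clusters and included nuclear motion [4,5]. Each such calculation treats finitely many sizes, and comparing approximate energies does not prove binding.

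On the rigorous side, the work of Morgan and Simon [6] and of Lieb and Thirring [7] shows that every neutral molecule has a Born–Oppenheimer equilibrium geometry (see [8]). The argument can be adapted to a given singly charged cation, and binding then persists for sufficiently heavy nuclei. Its constants, however, depend on the unknown sizes and electronic tails of the fragments. It therefore does not say how the binding energy or the required mass changes as the cluster grows. Proofs at specified finite masses concern systems of a few particles, notably H₂ [9]; see [10] for a recent review.

We bound the dissociation energy, the required nuclear mass and the diameter by powers of the cluster size alone. We know of no earlier polynomial bound on these quantities. All isomers and all fragmentation channels are included, and no assumption is made about the fragments.

## II. Variational procedure

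For $P$ protons of mass $M\ge1$ and $K$ electrons, the Hamiltonian in atomic units is
$$
H=\sum_a\frac{p_a^2}{2m_a}+\sum_{a<b}\frac{e_ae_b}{|x_a-x_b|}.
$$
Both species are fermions of spin ½. States are taken in the form domain $H^1$, and their energy is the normalized expectation of $H$. Let $E(P,K)$ be the infimum of the energy. For a fragment $A$ we write $E(A)$, and $q_A$ for its charge. Placing fragments far apart shows that $E$ is subadditive and that $E\le0$.

For protons clamped at $R=(R_1,\dots,R_P)$, let $E(R)$ be the ground state energy, including proton repulsion. The case $M=\infty$ means $E(P,K)=\inf_RE(R)$. This is the limit of the finite-mass energies. One inequality follows by dropping the proton kinetic energy. The other follows by fixing an electronic state and putting the protons in narrow disjoint wave packets.

Throughout, $N$ is the number of protons in the whole cluster, and $M$ is finite unless stated otherwise. Our aim is to confine each fragment to a ball of polynomial radius at very small cost.

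### Localization and translation

For a real Lipschitz function $f$ put $\Gamma(f)=\sum_a|\nabla_af|^2/2m_a$. We use two standard identities [11]. If $\sum_\nu f_\nu^2=1$, then
$$
\langle\Psi,H\Psi\rangle=\sum_\nu\langle f_\nu\Psi,Hf_\nu\Psi\rangle-\sum_\nu\langle\Psi,\Gamma(f_\nu)\Psi\rangle. \tag{1}
$$
If $\Psi$ is a Dirichlet eigenfunction with eigenvalue $E'$, then
$$
\langle f\Psi,(H-E')f\Psi\rangle=\langle\Psi,\Gamma(f)\Psi\rangle. \tag{2}
$$

For $z\in r\mathbb Z^3$ let $\chi_z(x)=\prod_{i=1}^3\cos[\pi(x_i-z_i)/2r]$ when $|x-z|_\infty\le r$, and $\chi_z=0$ otherwise. Then $\sum_z\chi_z^2=1$ and $\sum_z|\nabla\chi_z|^2=3\pi^2/4r^2$.

Assign a *centre* $z_a$ to each particle. Collect assignments that differ by permutations of identical particles into classes $\nu$, and let $f_\nu^2$ be the sum of $\prod_a\chi_{z_a}(x_a)^2$ over the class. Each piece $f_\nu\Psi$ has the correct symmetry, and its particles lie within $\sqrt3\,r$ of their centres. By the Cauchy–Schwarz inequality, the error in (1) is less than $4/(m_ar^2)$ per particle. We call this *localization on scale $r$*. It can also be applied to the protons alone.

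Next, take a wave function that is antisymmetric within each of two groups $A$ and $B$, confined to compact sets $S_A$ and $S_B$. Translate $B$ by $t$. If $S_A$ and $S_B+t$ are disjoint, full antisymmetrization does not change the energy, because the permuted copies have disjoint supports. The energy is
$$
\mathcal E+U(t),\qquad U(t)=\Big\langle\sum_{a\in A,\,b\in B}\frac{e_ae_b}{|x_a-x_b-t|}\Big\rangle. \tag{3}
$$
Here $\mathcal E\ge E(A)+E(B)$ is independent of $t$, and $U$ is the potential of a charge distribution in $S_A-S_B$ with total charge $q_Aq_B$. The groups may be entangled.

Conversely, a state confined to two disjoint compact sets is a sum of disjointly supported states of this kind, one for each distribution of the particles. At least one of them has no higher energy than the original state. Since charges are integers,
$$
q_A+q_B\in\{0,1\}\quad\Longrightarrow\quad q_Aq_B\le0. \tag{4}
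$$

### An electrostatic estimate

The following is a quantitative form of Earnshaw's theorem.

**Lemma 1.** *Let $O$ be a union of $J$ open balls of radius $a$ with centres $c_j$, and let $h(t)=\sum_ja/|t-c_j|$. Let $U$ be the potential of a finite, compactly supported signed measure of total charge $Q\le0$, whose negative part has compact support in $O$. Then $u=\min_{\partial O}U$ satisfies*
$$
u\le\frac Q{Ja},\qquad U(t)\ge u\min\{1,h(t)\}\quad(t\notin O).
$$

*Proof.* Outside $O$, the function $U$ is superharmonic and tends to zero at infinity. If $u>0$, choose a finite $b$ with $0<b\le u$. The minimum principle gives $U(t)\ge ba/|t-c_1|$ outside $O$. Letting $|t|\to\infty$ gives $Q>0$, a contradiction. Hence $u\le0$.

Since $h\ge1$ on $\partial O$, the minimum principle now gives both $U\ge u$ and $U\ge uh$ outside $O$. At infinity the second inequality yields $Q\ge uJa$. ∎

### Confining the electrons

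Let $\delta$ be the largest distance from an electron to its nearest proton, with $\delta=0$ if there are no electrons. Put
$$
L_0=9360N^3,\qquad \eta=\frac1{7488N^3}.
$$

**Lemma 2.** *Let $1\le K\le P\le N$. Every state supported in $\{\delta\ge L_0\}$ has energy at least $E(P,K)+\eta$. The same holds for clamped protons, with $E(R)$ in place of $E(P,K)$.*

*Proof.* We show that a distant electron can be moved to a better place. Localize on scale $r=312N^2$, so that $L_0=30Nr$. The error is less than $8N/r^2$. Clamped protons serve as their own centres.

Consider a nonzero piece $\Phi$. Some electron centre $z_*$ is at least $L_0-4r$ from every proton centre. Link two centres if their distance is at most $6r$. Call a centre *near* if its connected component contains a proton centre. Every near centre is within $6Nr$ of a proton centre, so $z_*$ is not near.

Let $S$ be the union of the closed balls of radius $2r$ about the centres in the component of $z_*$. These centres are within $6Nr$ of $z_*$. Thus the distance from $S$ to any near centre is at least
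$$
L_0-6r-12Nr\ge12Nr. \tag{5}
$$

The number of electrons in $S$ is constant and positive on the support of $\Phi$, and $S$ is separated from the other occupied cells. By symmetry, we may therefore restrict electron 1 to $S$ without changing the energy.

Drop the kinetic energy of this electron, and condition on its position $y$ and its spin. The other particles are then in an antisymmetric state $\Phi_y$, of energy $\mathcal E_y$ say. The energy of $\Phi$ is at least the average of $\mathcal E_y+U_y(y)$, where
$$
U_y(t)=-\Big\langle\sum_{a\ne1}\frac{e_a}{|t-x_a|}\Big\rangle_{\Phi_y}.
$$

Apply Lemma 1 to $U_y$, using balls of radius $3r$ about the near centres. There are at most $2N$ balls, they contain all protons, and $Q=-(P-K+1)\le-1$. By (5), $h(y)\le\frac12$. Hence
$$
u\le-\frac1{6Nr},\qquad U_y(y)\ge\frac u2.
$$

A minimizing point $t\in\partial O$ is at least $3r$ from every near centre. It is also at least $3r$ from every other centre, since those are more than $6r$ from the near ones. The ball of radius $r$ about $t$ is therefore empty in $\Phi_y$.

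Add an electron in the lowest free Dirichlet orbital of this ball. Its kinetic energy is $\pi^2/2r^2<5/r^2$, and by Newton's theorem its interaction energy is $u$. Thus $E(P,K)\le\mathcal E_y+u+5/r^2$, which gives
$$
\mathcal E_y+U_y(y)\ge E(P,K)+\frac1{12Nr}-\frac5{r^2}.
$$
After subtracting the localization error, the excess is at least $1/(12Nr)-13N/r^2=\eta$. No proton was moved, so the proof also covers the clamped case. ∎

This barrier gives exponential decay, by the method of Agmon [12].

**Lemma 3.** *Let $K\le P\le N$ and $L\ge2L_0$. There is a state supported in $\{\delta\le L\}$ with energy at most $E(P,K)+\varepsilon$, where*
$$
\varepsilon=5\cdot2^{-L/(350N^{3/2})}. \tag{6}
$$
*The same holds for clamped protons, with $E(R)$.*

*Proof.* The case $K=0$ is immediate. Otherwise take a normalized Dirichlet ground state $\Psi$ in a ball so large that its energy satisfies $E'\le E(P,K)+\min\{\eta/2,\varepsilon/5\}$. Let $F(s)$ be the probability that $\delta\ge s$, and put $w=2/\sqrt\eta<175N^{3/2}$.

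Let $f$ rise linearly in $\delta$ from 0 at $s$ to 1 at $s+w$, and be constant otherwise. Almost everywhere, the gradient of $\delta$ is that of one electron–proton distance, so $\Gamma(\delta)\le1$. For $s\ge L_0$, Lemma 2 and (2) give
$$
\frac\eta2F(s+w)\le\frac{F(s)}{w^2}=\frac\eta4F(s).
$$
Hence $F(L_0+jw)\le2^{-j}$.

Take the largest integer $j$ with $L_0+(j+1)w\le L$. Then $j>L/2w-2>1$. For $s=L_0+jw$, the state $(1-f)\Psi$ has the required support. By (2), its energy exceeds $E'$ by at most
$$
\frac{2^{-j}}{w^2(1-2^{-j})}\le2^{-j}\le\frac{4\varepsilon}5 .\qquad∎
$$

### Contracting a fragment

**Lemma 4.** *Let $A$ have charge 0 or $+1$ and at most $N$ protons, and let $L\ge2L_0$. There is a state with all particles in a ball of radius $D$ and energy at most $E(A)+\theta$, where*
$$
D=7NL,\qquad\theta=\varepsilon+\frac{4N}{ML^2}. \tag{7}
$$

*Proof.* Start from Lemma 3 and localize only the protons, on scale $L$. By (1), some piece has energy at most $E(A)+\theta$. All its particles lie in balls of radius $3L$ about at most $N$ centres. Link centres whose distance is at most $7L$.

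Suppose the graph is disconnected. Denote the centres of one component by $z$ and the remaining centres by $z'$. The corresponding unions of balls are disjoint. Without raising the energy, pass to a state with definite particle numbers in each union.

Apply Lemma 1 to the function $U$ in (3), using balls of radius $7L$ about the points $z-z'$. The charge distribution lies within $6L$ of these points, and $Q\le0$ by (4). Since $0\notin O$, there is a $t\in\partial O$ with $U(t)\le U(0)$.

Translate the second group and its centres by $t$. The groups remain disjoint, and the energy does not rise. All old links survive, and at least one link between the groups appears. After at most $N-1$ steps the graph is connected. Every particle is then within $7(N-1)L+3L<D$ of one fixed centre. ∎

The only cost in (7) that is not exponentially small carries a factor $1/M$. This is why the weak polarization energy can outweigh it.

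### Polarization

We use a multiplicative trial function and averages over orientations, in the manner of Lieb and Thirring [7].

**Lemma 5.** *Let $\Phi$ be a normalized Dirichlet eigenfunction, with eigenvalue $E'$, of the Hamiltonian $H$ of one fragment or of two noninteracting fragments. Let $W$ be a real Lipschitz function respecting the permutation symmetry. Suppose that $|W|\le\frac14$, $\Gamma(W)\le G$ and $\langle W\rangle\le0$. Suppose also that its variance satisfies $\sigma^2\ge\sigma_0^2$, where $0<\sigma_0^2\le2G$. Then some state with the same support satisfies*
$$
\langle H+W\rangle\le E'-\frac{\sigma_0^4}{4G}.
$$

*Proof.* Put $\widetilde W=W-\langle W\rangle$, $\lambda=\sigma_0^2/2G\le1$ and $\Phi_\lambda=(1-\lambda\widetilde W)\Phi$. By (2) and $|\widetilde W|\le\frac12$,
$$
\langle\Phi_\lambda,(H-E'+\widetilde W)\Phi_\lambda\rangle
\le\lambda^2G-2\lambda\sigma^2+\tfrac12\lambda^2\sigma^2\le-\lambda\sigma^2.
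$$
Divide by $\|\Phi_\lambda\|^2=1+\lambda^2\sigma^2\le2$ and use $\langle W\rangle\le0$. ∎

To bound the variance we need control of the electronic kinetic energy $T$. The stability of matter theorem [13], applied with doubled electron mass, gives $H-T/2\ge-C_0k$ for $k$ protons and $k$ electrons, with an absolute constant $C_0>0$. Put $\tau=2+2C_0$. A normalized state $\Phi$ of this system with energy at most 1 has $\langle T\rangle\le\tau k$. If $\partial$ denotes the sum of the derivatives of all its electrons along one axis, then
$$
\|\partial\Phi\|^2\le2k\langle T\rangle\le2\tau k^2. \tag{8}
$$

## III. Results and Discussion

For a division of H$_N^+$ into two nonempty fragments, put
$$
\Delta_{AB}=E(A)+E(B)-E(N,N-1),\qquad\Delta=\min_{A,B}\Delta_{AB}.
$$
By subadditivity, division into more fragments also costs at least $\Delta$. The clusters H₃⁺(H₂)ₙ correspond to $N=2n+3$.

**Theorem 1 (stabilities).** *There are absolute constants $c,C>0$ such that the following holds for every $N\ge2$.*

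*(a) If neither fragment is neutral, then $\Delta_{AB}\ge1/(128N^5)$ for all $1\le M\le\infty$.*

*(b) If $B$ is neutral and has $k$ protons, then $\Delta_{AB}\ge c/(kN^{16})$ for $CkN^{11}\le M\le\infty$.*

*In particular,*
$$
\Delta\ge cN^{-17}\qquad\text{for }CN^{12}\le M\le\infty. \tag{9}
$$
*For finite $M$ in this range, the cluster has a bound ground state in its centre-of-mass frame.*

*Proof.* It suffices to treat finite $M$, since the inequalities pass to the limit.

(a) Here $q_Aq_B\le-2$. Localize nearly optimal states of the two fragments on scale $r$. We obtain pieces whose energies add up to at most $E(A)+E(B)+8N/r^2$. There are at most $N^2$ differences between a centre of $A$ and a centre of $B$. Use (3) and Lemma 1, with balls of radius $4r$ about these differences. On $\partial O$ the fragments are disjoint, so
$$
\Delta_{AB}\ge\frac1{2N^2r}-\frac{8N}{r^2}.
$$
The choice $r=32N^3$ proves (a).

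(b) Put $L=\Lambda N^3$, where the absolute constant $\Lambda\ge18720$ is chosen below. That choice and the condition on $M$ will ensure $\theta\le1$. Let $\Phi$ be the Dirichlet ground state of $B$ in the ball of radius $D$ about the origin. By Lemma 4, its energy is at most $E(B)+\theta\le1$.

Place a unit positive charge at a point $t$ with $|t|=3D$. Its interaction with $B$ is
$$
W=\sum_{b\in B}e_bv(x_b),\qquad v(x)=\frac1{|x-t|}.
$$
As $B$ is neutral, Newton's theorem shows that $\langle W\rangle$ averages to zero over the directions of $t$. Choose a direction with $\langle W\rangle\le0$, and take it as the $z$ axis.

In the ball, $2D\le|x-t|\le4D$. Therefore
$$
|W|\le\frac k{4D}\le\frac14,\qquad\Gamma(W)\le\frac k{16D^4}=:G,\qquad\partial_zv\ge\frac1{32D^2}.
$$
Integration by parts gives
$$
\frac k{32D^2}\le|\langle\partial W\rangle|\le2\sigma\|\partial\Phi\|.
$$
By (8), we may take $\sigma_0^2=2^{-13}/(\tau D^4)$ in Lemma 5. The energy gain is then at least $2^{-24}/(\tau^2kD^4)$.

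Now replace the point charge by the state of $A$ from Lemma 4, centred at $t$. The two balls are disjoint. Averaged over rotations about $t$, the fragment $A$ acts on $B$ exactly as the point charge does. Some orientation is at least as favourable as this average, so
$$
\Delta_{AB}\ge\frac{2c}{kN^{16}}-2\varepsilon-\frac8{M\Lambda^2N^5},\qquad c=\frac{2^{-25}}{\tau^2(7\Lambda)^4}. \tag{10}
$$

By (6), $\varepsilon=5\cdot2^{-\Lambda N^{3/2}/350}$. We can thus fix $\Lambda$ so that
$$
\varepsilon\le\tfrac14cN^{-17}\qquad\text{for all }N. \tag{11}
$$
Set $C=16/(c\Lambda^2)$. For $M\ge CkN^{11}$, each negative term in (10) has magnitude at most $c/(2kN^{16})$. This also gives $\theta\le1$, and proves (b).

Equation (9) follows from (a) and (b). By the HVZ theorem with permutation symmetry [14], the essential spectrum in the centre-of-mass frame begins at $\min[E(A)+E(B)]$. Hence $\Delta>0$ makes $E(N,N-1)$ a discrete eigenvalue. ∎

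For $k=2$, the theorem bounds the H₂ evaporation energy from below by $c/(2N^{16})$. It follows that the relative stability introduced in [3],
$$
l=\frac{E(2n+3,2n+2)}{E(3,2)+nE(2,2)},
$$
is strictly greater than 1 for every $n\ge1$ when exact Born–Oppenheimer energies are used. At finite mass, all cations H$_N^+$ with $2\le N\le(M/C)^{1/12}$ survive zero-point motion.

**Theorem 2 (sizes).** *Let $M=\infty$ and $N\ge2$. The energy surface of H$_N^+$ attains its infimum. Every geometry with $E(R)<E(N,N-1)+\Delta/4$ has diameter at most $3\Lambda N^5$.*

*Proof.* Write $E=E(N,N-1)$ and keep $L=\Lambda N^3$. We claim that every division of the protons of such a geometry into two nonempty sets satisfies
$$
\sum_{i\in A,\,j\in B}\frac1{|R_i-R_j|}>\frac1{6L}. \tag{12}
$$
Suppose not. Then the two sets are at least $6L$ apart. Take the clamped state of Lemma 3, and pass to definite electron numbers in the two groups without raising the energy.

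Apply Lemma 1 to (3), with balls of radius $3L$ about the points $R_i-R_j$. Here $h(0)\le\frac12$, so $U(0)\ge u/2$. We have $\mathcal E\ge E+\Delta$. The translated state is admissible, so also $\mathcal E+u\ge E$. Consequently
$$
E(R)+\varepsilon\ge\mathcal E+\frac u2\ge E+\frac\Delta2.
$$
By (9) and (11), $\varepsilon\le\Delta/4$. This contradicts the assumption on $R$ and proves (12).

Choose an axis along which the protons realize their diameter $d$. Integrate (12) over the dividing planes perpendicular to this axis. Each pair of protons contributes at most 1, so $d/6L\le N(N-1)/2$. This is the stated bound.

Minimizing sequences are thus bounded up to translation. The electronic energy is continuous in $R$ and bounded below [8], while the proton repulsion diverges at collisions. A subsequence therefore converges to a minimizer. ∎

Little of the argument is specific to hydrogen cations.

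**Theorem 3 (other molecules).** *Consider a neutral molecule or singly charged cation with at least one electron. Let the nuclear charges be positive integers with sum $N$, and let $M$ be the smallest nuclear mass. With $b$ as in Table I and new absolute constants,*
$$
\Delta\ge cN^{-b}\qquad\text{for }CN^{b-5}\le M\le\infty.
$$
*The conclusions of Theorem 2 also hold.*

*Proof.* Lemmas 2–4 use only that charges are integers, that nuclei are positive, and that there are at most $N$ nuclei and $N$ electrons. They hold for any nuclear statistics, with $P$ read as the total nuclear charge.

For a neutral fragment of nuclear charge $k$, the hydrogenic bound gives
$$
\frac{p^2}4-\sum_j\frac{Z_j}{|x-R_j|}=\sum_j\frac{Z_j}k\Big(\frac{p^2}4-\frac k{|x-R_j|}\Big)\ge-k^2.
$$
Hence $H-T/2\ge-k^3$, and (8) holds with $\tau=4N^2$. For $M\ge N$ we still have $\sum_{b\in B}e_b^2/2m_b\le k$, so the bound on $\Gamma(W)$ is unchanged. For cations, the polarization gain is thus at least a constant times $\Lambda^{-4}N^{-21}$.

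Now let the molecule be neutral. If its fragments are charged, then $q_Aq_B\le-1$. The proof of Theorem 1(a), with $r=64N^3$, gives $\Delta_{AB}\ge1/(512N^5)$.

If both fragments are neutral, let their nuclear charges be $k_A$ and $k_B$. Take their Dirichlet ground states in balls of radius $D$ whose centres are $10D$ apart, and let $W$ be their full interaction. Newton's theorem again gives a direction of separation with $\langle W\rangle\le0$. We have $|W|\le N^2/D\le\frac14$ and $\Gamma(W)\le N^3/D^4$.

With the $z$ axis along this direction, $\partial_z^2|x|^{-1}\ge(12D)^{-3}$ for every separation $x$ between points of the two balls. Integrating by parts once in each fragment and using (8) gives
$$
\frac{k_Ak_B}{(12D)^3}\le|\langle\partial_A\partial_BW\rangle|
\le4\sigma\|\partial_A\Phi_A\|\,\|\partial_B\Phi_B\|\le8\tau k_Ak_B\sigma.
$$
Lemma 5 yields a gain of at least a constant times $\tau^{-4}N^{-3}D^{-8}$. This is of order $\Lambda^{-8}N^{-35}$ for hydrogen and $\Lambda^{-8}N^{-43}$ in general.

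In each case write the bound on the gain as $2cN^{-b}$. Choose $\Lambda$ so that $\varepsilon\le cN^{-b}/4$ for all $N$, and take $M\ge16N^{b-5}/(c\Lambda^2)$. The proofs of Theorems 1 and 2 then conclude as before. ∎

Three questions remain open. First, the bounds are far weaker than measured values. One expects a dissociation energy bounded below independently of $N$, and a diameter of order $N^{1/3}$. Second, the physical proton mass is covered by Theorem 1(a), but the constant in Theorem 1(b) is too large to include it. Third, the method does not identify the optimal geometry. It does not prove that the minimizer consists of an H₃⁺ core and intact H₂ molecules, and it does not determine the magic numbers.

## References

[1] J. J. Thomson, Phil. Mag. **24**, 209 (1912); P. H. Dawson and A. W. Tickner, J. Chem. Phys. **37**, 672 (1962).

[2] K. Hiraoka, J. Chem. Phys. **87**, 4048 (1987).

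[3] B. Diekmann, P. Borrmann and E. R. Hilf, arXiv:cond-mat/9412123.

[4] I. Štich, D. Marx, M. Parrinello and K. Terakura, Phys. Rev. Lett. **78**, 3669 (1997).

[5] M. Barbatti, G. Jalbert and M. A. C. Nascimento, J. Chem. Phys. **114**, 7066 (2001); M. Barbatti and M. A. C. Nascimento, Braz. J. Phys. **33**, 792 (2003).

[6] J. D. Morgan III and B. Simon, Int. J. Quantum Chem. **17**, 1143 (1980).

[7] E. H. Lieb and W. E. Thirring, Phys. Rev. A **34**, 40 (1986).

[8] I. Anapolitanos and M. Lewin, *Compactness of molecular reaction paths in quantum mechanics*, arXiv:1809.06110, Sec. 1.1.

[9] J.-M. Richard, J. Fröhlich, G.-M. Graf and M. Seifert, Phys. Rev. Lett. **71**, 1332 (1993).

[10] J.-M. Richard, *Stability of the Hydrogen Molecule and Related Issues*, arXiv:2606.31622.

[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

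[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[13] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.5.

**Table I.** Proved bounds, up to absolute constants, in atomic units. $N$ is the total nuclear charge.

| System | $b$ | Dissociation energy at least | Sufficient nuclear mass | Equilibrium diameter at most |
|---|---|---|---|---|
| H$_N^+$, including H₃⁺(H₂)ₙ | 17 | $N^{-17}$ | $N^{12}$ | $N^5$ |
| Any singly charged cation | 21 | $N^{-21}$ | $N^{16}$ | $N^5$ |
| Neutral H$_N$ | 35 | $N^{-35}$ | $N^{30}$ | $N^5$ |
| Any neutral molecule | 43 | $N^{-43}$ | $N^{38}$ | $N^5$ |
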